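\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\allowdisplaybreaks

\begin{document}

\title[The areal Mahler measure in two variables]{The areal Mahler measure in two variables: from Smyth's polynomial to Deninger's}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lal\'in and Roy showed that the areal and the classical Mahler measures of $1+x+y$ differ by an elementary term. We extend this to a formula for every irreducible polynomial in two variables, in which the residues of $x\,dy$ produce an additional regulator term. We obtain a dilogarithmic formula for $a+bx+cy+xy$ with complex coefficients, and we evaluate the areal Mahler measure of $x+1/x+y+1/y+k$ for all real $k$. The case $k=1$, which was posed as a question by Lal\'in and Roy, involves the $L$-values of two elliptic curves, of conductors $15$ and $45$.
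\end{abstract}

\maketitle

\section{Introduction}

Let $\TT$ be the unit circle and $\D$ the unit disk. To a non-zero rational function $P$ in $n$ variables one attaches the two averages
\[\m(P)=\frac{1}{(2\pi i)^n}\int_{\TT^n}\log|P|\,\frac{dx_1}{x_1}\cdots\frac{dx_n}{x_n},\qquad
\m_\D(P)=\frac1{\pi^n}\int_{\D^n}\log|P|\,dA(x_1)\cdots dA(x_n).\]
The first is the Mahler measure. The second is the areal Mahler measure of Pritsker, who proved \cite[Theorem 1.1]{Pritsker} that a one-variable polynomial with roots $\alpha_j$ satisfies
\begin{equation}\label{eq:Pritsker}
\m_\D(P)=\m(P)-\frac12\sum_{|\alpha_j|<1}\left(1-|\alpha_j|^2\right).
\end{equation}

In two variables, Deninger \cite{Deninger} expressed $\m(P)$ as an integral of the regulator form
\[\eta(f,g)=\log|f|\,d\arg g-\log|g|\,d\arg f\]
on the curve $P=0$. This accounts for the $L$-values in formulas such as
\[\m(1+x+y)=\frac{3\sqrt3}{4\pi}L(\chi_{-3},2),\qquad \m\left(y+\frac{1-x}{1+x}\right)=\frac2\pi L(\chi_{-4},2),\]
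due to Smyth \cite{Smyth} and Boyd \cite{Boyd92}, and
\begin{equation}\label{eq:RZ}
\m\left(x+\frac1x+y+\frac1y+1\right)=L'(\cE_{15},0),
\end{equation}
predicted in \cite{Deninger,Boyd98} and established by Rogers and Zudilin \cite{RZ}. Here $\chi_d=\left(\frac d\cdot\right)$, and $\cE_N$ is an elliptic curve of conductor $N$.

The first two formulas have areal counterparts, found by Lal\'in and Roy \cite{LR}:
\begin{align}
\m_\D(1+x+y)&=\frac{3\sqrt3}{4\pi}L(\chi_{-3},2)+\frac16-\frac{11\sqrt3}{16\pi},\label{eq:LR1}\\
\m_\D\left(y+\frac{1-x}{1+x}\right)&=\frac6\pi L(\chi_{-4},2)-\log2-\frac12-\frac1\pi.\label{eq:LR2}
\end{align}
They observed that the $L$-value keeps its classical coefficient in \eqref{eq:LR1} but not in \eqref{eq:LR2}. They asked for a connection with regulators, and for an areal version of \eqref{eq:RZ}. Since then, they have studied power changes of variables \cite{LR2}. Lal\'in, Nair, Ringeling, and Roy \cite{LNRR} have treated $x+y+k$ and $(x+1)(y+1)+kz$ by means of random walks, and Tang and Zhang \cite{TZ} have extended \eqref{eq:LR2} to products of factors $\frac{1-x_j}{1+x_j}$.

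In this article we address both questions. We begin by extending \eqref{eq:LR1} from a line to an arbitrary plane curve.

\begin{thm}\label{thm:general}
Let $P\in\C[x,y]$ be irreducible and involve both variables. Let $C$ be the smooth projective model of $P=0$, and let $\Omega=\{|x|<1,\ |y|<1\}\subset C$. Write $x\,dy=dR+\omega$, where $R$ is any rational function on $C$ without poles in $\overline\Omega$. Then
\begin{equation}\label{eq:general}
\m_\D(P)=\m(P)+\frac{\mathcal V}{2\pi}-\frac1{4\pi}\im\int_{\partial\Omega}\left((1-|y|^2)\frac{dx}x+\bar y\,dy-\bar R\,(dR+2\omega)\right),
\end{equation}
where $\mathcal V=\frac i2\int_\Omega\omega\wedge\bar\omega$. Suppose that $\omega=\sum_jr_j\,df_j/f_j$, where $r_j\in\C$ and the rational functions $f_j$ have no zeros or poles in $\overline\Omega$. This can always be arranged if $C$ has genus zero. Then
\begin{equation}\label{eq:V}
\mathcal V=\im\sum_{j,l}\bar r_jr_l\int_{\partial\Omega}\log|f_j|\,\frac{df_l}{f_l}.
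\end{equation}
\end{thm}

On $\partial\Omega$ we have $\bar x=1/x$ or $\bar y=1/y$, so $\bar x$ and $\bar y$ are piecewise algebraic functions of $x$. The last term of \eqref{eq:general} is thus the integral of an algebraic differential, with no logarithm in the integrand. If $x\,dy$ is exact, as it is for every curve parametrized by polynomials, we may take $\omega=0$, and this term is the whole difference between $\m_\D$ and $\m$. This is what happens in \eqref{eq:LR1}. If instead $\omega=r\,df/f$, a second regulator $\mathcal V=\frac{|r|^2}2\int_{\partial\Omega}\eta(\bar f,f)$ appears. This is what changes the coefficient in \eqref{eq:LR2}.

All the integrals can be carried out for $a+bx+cy+dxy$. For $d=0$ the integrand is a trigonometric polynomial. For $d\neq0$, an irreducible polynomial of this shape is a multiple of $(x-\alpha)(y-\beta)-r$ with $r\ne0$. Consider the arcs
\[\gamma_x=\left\{x\in\TT:\left|\beta+\frac r{x-\alpha}\right|<1\right\},\qquad
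\gamma_y=\left\{y\in\TT:\left|\alpha+\frac r{y-\beta}\right|<1\right\},\]
oriented counterclockwise, which may be empty or the whole circle. In the exceptional case where $x\mapsto\beta+r/(x-\alpha)$ is an automorphism of $\D$, we set $\gamma_y=\TT$ instead. Let $\theta$ and $\phi$ be the lengths of $\gamma_x$ and $\gamma_y$, and define the elementary quantities
\[L=\int_{\gamma_x}\frac{dx}{x-\alpha},\qquad\lambda=\im L,\qquad L_x=\int_{\gamma_x}\frac{dx}{x(x-\alpha)},\qquad L_y=\int_{\gamma_y}\frac{dy}{y(y-\beta)}.\]
Writing $D$ for the Bloch--Wigner dilogarithm and $[\,\cdot\,]_\gamma$ for the increment along $\gamma$, we put
\[\Phi_x=\left[D\left(\frac{|\alpha|^2-\bar\alpha x}{1-\bar\alpha x}\right)-D(\bar\alpha x)\right]_{\gamma_x}+2(\theta-\lambda)\log|\alpha|+(2\lambda-\theta)\log\left|1-|\alpha|^2\right|,\]
with $0\log0=0$. We define $\Phi_y$ in the same way, with $y,\beta,\phi$ in place of $x,\alpha,\theta$.

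\begin{thm}\label{thm:bilinear}
Let $P=(x-\alpha)(y-\beta)-r$ with $\alpha,\beta\in\C$ and $r\in\C^\times$. Then
\begin{align*}
4\pi\left(\m_\D(P)-\m(P)\right)={}&|r|^2\left(\Phi_x+\Phi_y+2\lambda-2\lambda\log|r|\right)+2\im\left(r\bar\beta L_x+r\bar\alpha L_y-r\bar\alpha\bar\beta L\right)\\
&-(1-|\beta|^2)\theta-(1-|\alpha|^2)\phi-2\left|\alpha\bar r+(1-|\alpha|^2)\bar\beta\right|\sin\frac\phi2.
\end{align*}
\end{thm}

The term $\m(P)$ is itself dilogarithmic; see Vandervelde \cite{V1,V2}. The choice $(\alpha,\beta,r)=(-1,1,-2)$ gives \eqref{eq:LR2}. The choice $(-1,-1,1)$ shows that passing from Smyth's polynomial to its reciprocal doubles the $L$-value:
\begin{equation}\label{eq:reciprocal}
\m_\D(x+y+xy)=\frac{3\sqrt3}{2\pi}L(\chi_{-3},2)-\frac23-\frac{\sqrt3}{4\pi}.
\end{equation}

We next turn to genus one, and to the family
\[P_k=x+\frac1x+y+\frac1y+k,\qquad k\in\R.\]
Both measures are even in $k$, and $P_0=(x+y)(1+xy)/xy$ has areal measure $\frac34$ by the examples in \cite{Pritsker}, so we take $k>0$. Set $\kappa=\min\{k/4,4/k\}$. Let $K,E$ be the complete elliptic integrals of modulus $\kappa$, and $K',E'$ those of modulus $\sqrt{1-\kappa^2}$. For $k<4$ we also set $\theta_0=\arccos\left(\frac k2-1\right)$, $t=\frac{\pi K}{2K'}$, and
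\[S_1=\sum_{n\geq1}\frac{\chi_8(n)}{n^2\cosh nt},\qquad S_2=-\frac{dS_1}{dt}=\sum_{n\geq1}\frac{\chi_8(n)\tanh nt}{n\cosh nt}.\]

\begin{thm}\label{thm:family}
For every $k>0$ we have
\[\m_\D(P_k)=\frac32\,\m(P_k)+\frac{7k^2}{16}+(a_k-1)c_k-b_k+d_k.\]
For $k\geq4$, the coefficients are $d_k=0$ and
\begin{gather*}
a_k=\frac{k^2E-(k^2-16)K}{8\pi},\qquad b_k=\frac{k^2(k^2+26)E-(k^2-16)(k^2+6)K}{32\pi},\\
c_k=\frac{k^2}8(1-E')+2K',
\end{gather*}
where $(k^2-16)K$ is read as $0$ at $k=4$. For $0<k<4$, they are
\begin{gather*}
a_k=\frac{kE}{2\pi},\qquad b_k=\frac{4k(k^2+26)E-5k(16-k^2)K}{32\pi},\qquad c_k=\frac{k^2}8+\frac k2(K'-E'),\\
d_k=\frac{(6-5k^2)\theta_0}{8\pi}+\frac{(k^3+2k^2+26k+12)\sin\theta_0}{16\pi}+\frac{4\sqrt2\,k}{\pi^2}(K'-E')S_1-\frac{\sqrt2\,k}{K'}S_2.
\end{gather*}
\end{thm}

Every known evaluation of $\m(P_k)$ with $k$ real therefore has an areal version. For instance, $\m(P_4)=\frac4\pi L(\chi_{-4},2)$ gives
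\[\m_\D(P_4)=\frac6\pi L(\chi_{-4},2)+5-\frac{17}\pi.\]
Since $\m(P_5)=6\,\m(P_1)$ by \cite{Lalin}, the number $\m_\D(P_5)$ is $9L'(\cE_{15},0)$ plus an explicit expression in complete elliptic integrals. For $k=1$ we identify $S_2$ as a second $L$-value, and obtain the areal version of \eqref{eq:RZ}.

\begin{thm}\label{thm:Deninger}
Let $\cE_{45}$ be the twist of $\cE_{15}$ by $\chi_{-3}$. With $\kappa=\frac14$, we have
\begin{align*}
\m_\D\left(x+\frac1x+y+\frac1y+1\right)={}&\frac32L'(\cE_{15},0)-\frac{L'(\cE_{45},0)}{2K'}+\frac{19}{48}+\frac{41\sqrt3+75K-106E}{32\pi}\\
&+(K'-E')\left(\frac E{4\pi}-\frac12+\frac{4\sqrt2}{\pi^2}S_1\right)=0.8386\ldots.
\end{align*}
\end{thm}

\begin{rem}
The series $S_1$ converges geometrically, but we do not know whether it can be written in terms of $L$-values and periods.
\end{rem}

Section \ref{sec:general} contains the proof of Theorem \ref{thm:general} and the deduction of \eqref{eq:LR1} from it. In Section \ref{sec:prelim} we gather the facts that we need about dilogarithms, elliptic functions, and Siegel units. Theorems \ref{thm:bilinear}, \ref{thm:family}, and \ref{thm:Deninger} are proven in Section \ref{sec:evaluations}, and Section \ref{sec:conclusion} describes what remains open.

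\section{A general result}\label{sec:general}

Deninger's argument applies Jensen's formula in one variable. We apply \eqref{eq:Pritsker} in each variable in turn.

\begin{prop}\label{prop:basic}
For non-zero $P\in\C[x,y]$, with roots counted with multiplicity,
\[\m_\D(P)=\m(P)-\frac1{4\pi}\int_{-\pi}^\pi\sum_{\substack{|y|<1\\P(e^{i\theta},y)=0}}(1-|y|^2)\,d\theta-\frac1{2\pi}\int_\D\sum_{\substack{|x|<1\\P(x,y)=0}}(1-|x|^2)\,dA(y).\]
\end{prop}

\begin{proof}
Let $M$ be the mean of $\log|P|$ over $\TT\times\D$. Applying \eqref{eq:Pritsker} in $x$ and averaging over $y\in\D$ shows that $\m_\D(P)-M$ is the last term. Applying it in $y$ and averaging over $x\in\TT$ shows that $M-\m(P)$ is the middle term. The order of integration is immaterial because $\log|P|$ is bounded above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The boundary of $\Omega$ consists of finitely many analytic arcs. Those with $|y|<1$ make up the set $\{|x|=1,\ |y|<1\}$, and they are oriented by increasing $\arg x$. On the others, $1-|y|^2$ vanishes. Hence Proposition \ref{prop:basic} reads
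\[\m_\D(P)=\m(P)-\frac1{4\pi}\im\int_{\partial\Omega}(1-|y|^2)\frac{dx}x-\frac i{4\pi}\int_\Omega dy\wedge d\bar y+\frac i{4\pi}\int_\Omega x\,dy\wedge\overline{x\,dy}.\]
If a function $g$ and a differential $\omega'$ are holomorphic near $\overline\Omega$, then Stokes' theorem gives $\re\left(i\int_\Omega\omega'\wedge d\bar g\right)=\im\int_{\partial\Omega}\bar g\,\omega'$. We substitute $x\,dy=dR+\omega$ and use this for $(g,\omega')=(y,dy)$, $(R,dR)$, and $(R,\omega)$. The result is \eqref{eq:general}.

If $\omega=\sum r_j\,df_j/f_j$ and $\Lambda=\sum\bar r_j\log|f_j|$, then $d(\Lambda\omega)=\frac12\bar\omega\wedge\omega$. Therefore $\int_{\partial\Omega}\Lambda\omega=i\mathcal V$, which gives \eqref{eq:V}. In genus zero, choose a coordinate on $C$ whose pole is a pole of $x$, and expand $x\,dy$ in partial fractions. Since $x\,dy$ has no poles in $\overline\Omega$, this yields suitable $R$ and $f_j$.
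\end{proof}

To recover \eqref{eq:LR1}, take $P=1+x+y$, $R=-x^2/2$, and $\omega=0$. The boundary of $\Omega$ is formed by the arcs $x=-e^{is}$ and $y=-e^{is}$ with $|s|\leq\frac\pi3$. On them, the imaginary part of the integrand in \eqref{eq:general} is $(\cos s-\frac12)\,ds$ and $(2\cos s-\cos^2s)\,ds$ respectively. Thus
\[\m_\D(P)-\m(P)=-\frac1{4\pi}\int_{-\pi/3}^{\pi/3}\left(3\cos s-\frac12-\cos^2s\right)ds=\frac16-\frac{11\sqrt3}{16\pi}.\]

\section{Preliminary results on dilogarithms, elliptic functions, and Siegel units}\label{sec:prelim}

The function $D(z)=\im\mathrm{Li}_2(z)+\log|z|\arg(1-z)$ satisfies $dD(z)=\eta(z,1-z)$. We will use the values $D(e^{i\pi/3})=\frac{3\sqrt3}4L(\chi_{-3},2)$ and $D(i)=L(\chi_{-4},2)$.

\begin{lem}\label{lem:Phi}
We have $\Phi_x=2\int_{\gamma_x}\log|x-\alpha|\,d\arg(x-\alpha)$.
\end{lem}

\begin{proof}
Let $X=x-\alpha$, $\epsilon=1-|\alpha|^2$, and $z=\frac{|\alpha|^2-\bar\alpha x}{1-\bar\alpha x}$. On $\TT$ we have $1-\bar\alpha x=x\bar X$, so $z=-\bar\alpha X/(x\bar X)$ and $1-z=\epsilon/(x\bar X)$. If $\alpha\epsilon\neq0$, it follows that
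\begin{align*}
dD(z)&=\log|\alpha|\,(d\arg X-d\arg x)+\log|X/\epsilon|\,(2\,d\arg X-d\arg x),\\
dD(\bar\alpha x)&=\log|\alpha|\,(d\arg x-d\arg X)-\log|X|\,d\arg x.
\end{align*}
We subtract and integrate. If $\alpha=0$, both sides of the statement vanish. If $\epsilon=0$, then $z=1$ and $2\,d\arg X=d\arg x$, and the second line suffices.
\end{proof}

For the classical properties of elliptic integrals and functions we refer to \cite[Chapters 19 and 22]{DLMF}. Let $M_j=\frac1\pi\int_0^\pi|k-4e^{i\xi}|^j\,d\xi$.

\begin{lem}\label{lem:moments}
We have $M_0=1$, $M_2=k^2+16$, $M_4=k^4+64k^2+256$, and
\[3M_3=4(k^2+16)M_1-(k^2-16)^2M_{-1}.\]
Moreover, with $(k^2-16)M_{-1}$ read as $0$ at $k=4$,
\[a_k=\frac k{32}\left(M_1-(k^2-16)M_{-1}\right),\quad b_k=\frac k{128}\left((k^2+26)M_1-(k^2-16)(k^2-14)M_{-1}\right).\]
\end{lem}

\begin{proof}
The even moments are given by Parseval's identity. The relation for $M_3$ expresses that the derivative of $|k-4e^{i\xi}|\sin\xi$ has integral zero. With $k^*=\max\{k,4\}$, one has $M_{-1}=\frac{2K}{\pi k^*}$ and $M_1=\frac{2k^*}\pi\left(2E-(1-\kappa^2)K\right)$, and the last two identities follow by substitution.
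\end{proof}

For the next two lemmas, let $0<k<4$, so that $\kappa=k/4=\cos^2(\theta_0/2)$. The Jacobi functions are taken with modulus $\ell=\sqrt{1-\kappa^2}$, so their real quarter period is $K'$. Put
\[\delta(z)=\arcsin(\ell\sn z),\qquad\sigma(z)=\delta(K'-z).\]
Then $\delta(K'/2)=\sigma(K'/2)=\theta_0/2$, and
\begin{equation}\label{eq:jacobi}
\cos\delta=\dn z,\qquad\cos\sigma\cos\delta=\kappa,\qquad\tan\sigma=\frac\ell\kappa\cn z,\qquad d\delta=\ell\cn z\,dz.
\end{equation}
Integrating the Fourier series of $\cn$ gives
\begin{equation}\label{eq:fourier}
\delta(z)=2\sum_{n\geq1\text{ odd}}\frac1{n\cosh nt}\sin\frac{n\pi z}{2K'}.
\end{equation}

\begin{lem}\label{lem:series}
We have
\[\int_0^{K'/2}\sigma\sin^2\delta\,dz=\frac{2\sqrt2}\pi(K'-E')S_1-\frac{\pi S_2}{\sqrt2\,K'}-\frac{(1-3\kappa)\theta_0}4.\]
\end{lem}

\begin{proof}
Let $W=\int_0^{K'/2}\sigma\,dz$. We compute $\ell^2\frac d{d\kappa}(\kappa W)$ in two ways. First, \eqref{eq:fourier} and the identity $\sqrt2\cos\frac{n\pi}4=\chi_8(n)$ for odd $n$ give $W=\frac{2\sqrt2}\pi K'S_1$. Since $\ell^2\frac d{d\kappa}(\kappa K')=K'-E'$ and $\frac{dt}{d\kappa}=\frac{\pi^2}{4\kappa\ell^2K'^2}$, we get
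\[\ell^2\frac d{d\kappa}(\kappa W)=\frac{2\sqrt2}\pi(K'-E')S_1-\frac{\pi S_2}{\sqrt2\,K'}.\]

Second, substitute $\sn z=\sin s$. Then $W=\int_0^{s_1}\sigma\,ds/\Delta$, where $\Delta^2=\cos^2s+\kappa^2\sin^2s$, $\tan\sigma=\frac\ell\kappa\cos s$, and $\tan s_1=\kappa^{-1/2}$. Direct differentiation gives
\[\kappa\frac\partial{\partial\kappa}\frac1\Delta=\frac\partial{\partial s}\frac{\sin s\cos s}\Delta-\frac{\cos^2s}\Delta,\qquad
\kappa\frac{\partial\sigma}{\partial\kappa}-\sin s\cos s\,\frac{\partial\sigma}{\partial s}=-\frac\kappa\ell\cos s,\]
and $\kappa\frac{ds_1}{d\kappa}=-\frac12\sin s_1\cos s_1$. At $s=s_1$ we have $\sigma=\frac{\theta_0}2$ and $\frac{\sin s\cos s}\Delta=\frac1{1+\kappa}$. Also $\int_0^{s_1}\ell\cos s\,ds/\Delta=\frac{\theta_0}2$. Differentiating $W$ and integrating by parts, we obtain
\[\kappa\frac{dW}{d\kappa}=\frac{\theta_0}{4(1+\kappa)}-\frac{\kappa\theta_0}{2\ell^2}-\int_0^{s_1}\sigma\cos^2s\,\frac{ds}\Delta.\]
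Since $\ell\sin s=\sin\delta$, this means that $\ell^2\frac d{d\kappa}(\kappa W)=\frac{(1-3\kappa)\theta_0}4+\int_0^{K'/2}\sigma\sin^2\delta\,dz$.
\end{proof}

The curve $x+1/x+y+1/y=k$ meets $\TT^2$ in an oval. It is parametrized by $z\in\R/4K'\Z$ through $x=e^{-i\theta}$ and $y=e^{i\phi}$, where $\theta=\sigma-\delta$ and $\phi=\sigma+\delta$. We call the four points with $x=1$ or $y=1$ its \emph{vertices}. They cut the oval into four arcs.

\begin{lem}\label{lem:regulator}
Let $f=\dfrac{y-e^{i\theta_0}}{y-e^{-i\theta_0}}$. The integral of $\eta(x,f)$ over each of the four arcs, oriented by increasing $z$, equals $2\sqrt2\,\pi S_2$, and this number is positive.
\end{lem}

\begin{proof}
On the oval, $\eta(x,f)=\log|f|\,d\theta$. The symmetries $\theta\mapsto-\theta$ and $\phi\mapsto-\phi$ show that the four integrals are equal. They are positive, since $|f|<1$ and $\theta$ decreases on the arc where $\theta,\phi>0$.

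The function $e^{i\delta}=\dn z+i\ell\sn z$ changes sign under $z\mapsto z+2K'+2iK$. Hence $y$ is elliptic for the lattice spanned by $4K'$ and $2K'+2iK$. It has degree two, because $dy/y=i\ell(\cn z-\cn(K'-z))\,dz$ has four poles, with residues $\pm1$. Since $y(K'-z)=y(z)$ and $y(z+2K')=1/y(z)$, the divisor of $f$ is $2(K'/2)-2(5K'/2)$. Put $w=\frac{\pi z}{2K'}-\frac\pi4$, $Z=e^{iw}$, and $p=-e^{-2t}$. Comparing divisors on $\C^\times/p^\Z$, we see that $f$ is a constant multiple of
\[\left(\frac{1-Z}{1+Z}\prod_{j\geq1}\frac{(1-p^jZ)(1-p^j/Z)}{(1+p^jZ)(1+p^j/Z)}\right)^2.\]
From this and \eqref{eq:fourier} we get, for real $w$,
\[\log|f|=\text{const}-4\sum_{n\geq1\text{ odd}}\frac{\tanh nt}n\cos nw,\qquad\theta=-2\sqrt2\sum_{n\geq1}\frac{\chi_8(n)\sin nw}{n\cosh nt}.\]
By Parseval's identity, the integral over the whole oval is $8\sqrt2\,\pi S_2$.
\end{proof}

Finally, let $q=e^{2\pi i\tau}$ and $\zeta_N=e^{2\pi i/N}$. For $0<a<N$, the Siegel units of level $N$ are
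\[g_{a,b}(\tau)=q^{B_2(a/N)/2}\prod_{n\geq0}(1-\zeta_N^bq^{n+a/N})\prod_{n\geq1}(1-\zeta_N^{-b}q^{n-a/N}),\]
where $B_2(X)=X^2-X+\frac16$ and indices are read modulo $N$. For $a,b\not\equiv0\pmod N$, let
\[e_{a,b}(\tau)=\sum_{\substack{m,n\geq1\\(m,n)\equiv(a,b)}}q^{mn}-\sum_{\substack{m,n\geq1\\(m,n)\equiv(-a,-b)}}q^{mn}.\]
The function $e_{a,b}(\tau/N)$ is a modular form of weight one on $\Gamma(N)$ \cite[Section 3]{Brunault}. The following formula of Brunault extends the Mellit--Brunault formula \cite{Zudilin} and rests on the method of Rogers and Zudilin. We state it only in the case without constant terms.

\begin{thm}[{\cite[Theorem 1]{Brunault}}]\label{thm:Brunault}
If $a,b,c,d\not\equiv0\pmod N$, then
\[\int_0^{i\infty}\eta(g_{a,b},g_{c,d})=\pi L'(e_{a,d}e_{b,-c}+e_{a,-d}e_{b,c},0).\]
\end{thm}

\section{Explicit evaluations}\label{sec:evaluations}

\subsection{The areal Mahler measure of $(x-\alpha)(y-\beta)-r$}

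\begin{proof}[Proof of Theorem \ref{thm:bilinear}]
Put $X=x-\alpha$, $Y=y-\beta$, and $\epsilon=1-|\alpha|^2$, so that $XY=r$ on the curve. The set $\Omega$ is the intersection of two round disks in $C=\mathbb P^1$, and $\partial\Omega=\gamma_x+\gamma_y$. Since $Y$ has no zero or pole in $\overline\Omega$, Cauchy's theorem gives $\int_{\gamma_y}dY/Y=\int_{\gamma_x}dX/X=L$.

We apply Theorem \ref{thm:general} with $R=\alpha Y$ and $\omega=r\,dY/Y$. Using $Y=r/X$ on $\gamma_x$, and Lemma \ref{lem:Phi} on both arcs, we find
\[2\mathcal V=2|r|^2\int_{\partial\Omega}\log|Y|\,d\arg Y=|r|^2\left(\Phi_x+\Phi_y-2\lambda\log|r|\right).\]
As $\int_{\partial\Omega}\bar y\,dy=\int_{\partial\Omega}\bar Y\,dY$, we have $4\pi(\m_\D(P)-\m(P))=2\mathcal V-\int_{\partial\Omega}\varpi$, where
\[\varpi=\im\left((1-|y|^2)\frac{dx}x+\epsilon\bar Y\,dY-2r\bar\alpha\bar Y\frac{dY}Y\right).\]

On $\gamma_y$ we substitute $\bar Y=1/y-\bar\beta$ and get
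\begin{equation}\label{eq:ongammay}
\varpi=\epsilon\,d\arg y-2\im\left(r\bar\alpha\frac{dy}{yY}\right)+2\im\left(r\bar\alpha\bar\beta\frac{dY}Y\right)-d\im(\epsilon\bar\beta y).
\end{equation}
On $\gamma_x$ write $x=e^{is}$ and $N=|X|^2$. Expanding $|y|^2=|\beta+r/X|^2$ gives
\[\varpi=(1-|\beta|^2)\,ds-2\im\left(r\bar\beta\frac{dx}{xX}\right)+\frac{|r|^2}N\Big((2\re(\bar\alpha x)-1)\,ds-\epsilon\,d\arg X\Big).\]
On the unit circle we have
\[2\re(\bar\alpha x)=2-\epsilon-N,\qquad d\arg X=\frac{N+\epsilon}{2N}\,ds,\qquad d\im\frac\alpha X=\left(\frac{2-\epsilon}{2N}-\frac{\epsilon^2}{2N^2}\right)ds.\]
The last term of $\varpi$ is therefore $|r|^2\left(d\im\frac\alpha X-2\,d\arg X\right)$. Since $|r|^2\alpha/X=\alpha\bar rY$, we obtain on $\gamma_x$
\begin{equation}\label{eq:ongammax}
\varpi=(1-|\beta|^2)\,d\arg x-2\im\left(r\bar\beta\frac{dx}{xX}\right)-2|r|^2\,d\arg X+d\im(\alpha\bar ry).
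\end{equation}

Because $\partial\Omega$ is a cycle, the final terms of \eqref{eq:ongammay} and \eqref{eq:ongammax} together contribute $-[\im(\mu y)]_{\gamma_y}$, where $\mu=\alpha\bar r+\epsilon\bar\beta$. For $|y|=1$, the quantity $|Y|^2(|x|^2-1)=|\alpha Y+r|^2-|Y|^2$ is a constant plus $2\re(\mu y)$. Thus, if $0<\phi<2\pi$, the arc $\gamma_y$ is given by $\mu y=-|\mu|e^{is}$ with $|s|<\phi/2$, and the contribution is $2|\mu|\sin\frac\phi2$. This also holds when $\phi$ is $0$ or $2\pi$, since then the contribution vanishes. Integrating the other terms gives the theorem.
\end{proof}

For $(\alpha,\beta,r)=(-1,1,-2)$ one finds $\theta=\phi=\pi$, $L=L_x=-L_y=\frac{\pi i}2$, and $\Phi_x=\Phi_y=2D(i)$. Since $\m_\D(1+x)=0$, this gives \eqref{eq:LR2}. For $(-1,-1,1)$ one finds $\theta=\phi=\frac{4\pi}3$, $L=L_x=L_y=\frac{2\pi i}3$, and $\Phi_x=\Phi_y=2D(e^{i\pi/3})$, which gives \eqref{eq:reciprocal}.

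\subsection{The areal Mahler measure of $x+\frac1x+y+\frac1y+k$}

For this family we compute the integral of $|x\,dy|^2$ directly.

\begin{proof}[Proof of Theorem \ref{thm:family}]
After changing the signs of $x$ and $y$, the curve is $u+v=k$, where $u=x+1/x$ and $v=y+1/y$. For $u$ in the upper half-plane $\HH$, we take $x$ and $y$ to be the solutions inside the unit disk. We extend them continuously to $\R$, so that $\arg x\in[-\pi,0]$ and $\arg y\in[0,\pi]$. We set $\theta_0=0$ if $k\geq4$.

Let $F$ be a primitive of $x\,dy$ on $\HH$. The map $u\mapsto y$ is conformal from $\HH$ onto the upper half of the disk. Since $\m_\D(xy)=-1$, Proposition \ref{prop:basic} applied to $xy(u+v-k)$ gives
\begin{equation}\label{eq:start}
\pi\,\m_\D(P_k)=\pi\,\m(P_k)+\frac12\int_0^\pi|y|^2\,d\theta+\mathcal H,\qquad\mathcal H=\int_\HH|F'(u)|^2\,dA(u),
\end{equation}
where $u=2\cos\theta$ in the first integral. There we have $|y|=1$ for $\theta<\theta_0$, and $0<y<1$ for $\theta>\theta_0$. By Jensen's formula,
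\begin{equation}\label{eq:jensen}
\pi\,\m(P_k)=-\int_{\theta_0}^\pi\log y\,d\theta.
\end{equation}

Let $G=\frac12(\log x-\log y)$. The derivatives of $F$ and $G$ are $O(|u|^{-2})$ at infinity, and they have at worst inverse square root singularities at $\pm2$ and $k\pm2$. Hence Green's theorem gives $\mathcal H=\int_\R\re F\,d\im F$, and Cauchy's theorem gives $\int_\R G\,dF=0$. Taking the imaginary part of the latter and integrating by parts, we get $\int_\R\re G\,d\im F=\int_\R\re F\,d\im G$. Therefore
\begin{equation}\label{eq:H}
\mathcal H=\int_\R\big(\re(F-G)\,d\im F+\re F\,d\im G\big).
\end{equation}
The purpose of $G$ is to remove the logarithms from the first term. The integrand vanishes where $x$ and $y$ are both real. It is thus supported on
\[I_1=[-2,\min\{2,k-2\}],\qquad I_2=[\max\{2,k-2\},k+2],\]
and, when $k<4$, on $I_0=[k-2,2]$. Let $\mathcal H_j$ be the contribution of $I_j$, with $\mathcal H_0=0$ for $k\geq4$.

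\smallskip
\emph{The intervals $I_1$ and $I_2$.} Put
\[R_1=\frac{ky}2-\frac{y^2}4-\frac{\log y}2,\qquad R_2=-\frac{x^2}4+\frac{\log x}2,\]
so that $dR_1=\frac u2\,dy$ and $dR_2=\frac x2\,dv$. On $I_1$ we have $x=e^{-i\theta}$ with $\theta$ decreasing from $\pi$ to $\theta_0$, and $dF=dR_1-i\sin\theta\,dy$. On $I_2$ we have $y=e^{i\phi}$ with $\phi$ increasing from $\theta_0$ to $\pi$, and $dF=dR_2+ix\cos\phi\,d\phi$. We may choose the additive constant in $F$ so that, for some real number $c$,
\begin{equation}\label{eq:c}
\re F=R_1-\frac14-\frac c2\ \text{ on }I_1,\qquad\re F=R_2-\frac14+\frac c2\ \text{ on }I_2.
\end{equation}
On $I_2$, $x$ is the same function of $\phi$ as $y$ is of $\theta$ on $I_1$. With $T(y)=\frac{ky^2}4-\frac{y^3}{12}-\left(\frac14+\frac c2\right)y$, we find
\begin{align*}
\mathcal H_1&=\int_{\theta_0}^\pi\sin\theta\,dT(y)+\frac12\int_{\theta_0}^\pi\left(\frac{ky}2-\frac{y^2}4-\frac{\log y}2-\frac14-\frac c2\right)d\theta,\\
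\mathcal H_2&=\int_{\theta_0}^\pi\left(-\frac{y^2}4-\frac14+\frac c2\right)y\cos\theta\,d\theta-\frac12\int_{\theta_0}^\pi\left(-\frac{y^2}4+\frac{\log y}2-\frac14+\frac c2\right)d\theta.
\end{align*}
We integrate the first term by parts, which produces the boundary term $-T(1)\sin\theta_0$. By \eqref{eq:jensen}, equation \eqref{eq:start} becomes
\begin{equation}\label{eq:middle}
\begin{split}
\pi\,\m_\D(P_k)={}&\frac{3\pi}2\m(P_k)+c\int_{\theta_0}^\pi\left(y\cos\theta-\frac12\right)d\theta+\int_{\theta_0}^\pi h\,d\theta\\
&+\frac{\theta_0}2+\left(\frac c2+\frac13-\frac k4\right)\sin\theta_0+\mathcal H_0,
\end{split}
\end{equation}
where $h=\frac{y^2}2+\frac{ky}4-\left(\frac{ky^2}4+\frac{y^3}6\right)\cos\theta$.

To evaluate the two integrals, write $y=\frac12\left(v-\sqrt{v^2-4}\right)$ and $\rho=v-u$. As $\theta$ runs from $\theta_0$ to $\pi$, the variable $\rho$ increases from $|k-4|$ to $k+4$, and
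\[16(4-u^2)(v^2-4)=\left((k+4)^2-\rho^2\right)\left(\rho^2-(k-4)^2\right).\]
Setting $\rho=|k-4e^{i\xi}|$ gives $d\theta/\sqrt{v^2-4}=d\xi/\rho$, and hence
\begin{equation}\label{eq:rho}
\int_{\theta_0}^\pi\frac{\rho^j\,d\theta}{\sqrt{v^2-4}}=\pi M_{j-1}.
\end{equation}
Since $8u(v^2-4)=(k-\rho)\left((k+\rho)^2-16\right)$, Lemma \ref{lem:moments} yields $\int_{\theta_0}^\pi u\sqrt{v^2-4}\,d\theta=-4\pi a_k$. Adding the elementary part, we get
\begin{equation}\label{eq:int1}
\int_{\theta_0}^\pi\left(y\cos\theta-\frac12\right)d\theta=\pi(a_k-1)+\theta_0-\frac{k+2}4\sin\theta_0.
\end{equation}
In the same way, $h=h_0-h_1\sqrt{v^2-4}$, where
\begin{align*}
h_0={}&\frac{7k^2}8-\left(\frac{5k^3}{24}+\frac{15k}8\right)\cos\theta+\left(\frac{k^2}2+\frac7{12}\right)\cos2\theta-\frac{3k}8\cos3\theta+\frac{\cos4\theta}{12},\\
192\,h_1={}&\rho^3+4k\rho^2+(20-k^2)\rho+52k-4k^3.
\end{align*}
Multiplying out,
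\begin{align*}
768(v^2-4)h_1={}&\rho^5+(8k^2+4)\rho^3-(9k^4-140k^2+320)\rho\\
&+6k\rho^4+(28k-2k^3)\rho^2+(k^2-16)(52k-4k^3).
\end{align*}
By \eqref{eq:rho} and Lemma \ref{lem:moments}, the two lines contribute $336\pi k^2$ and $768\pi b_k$ respectively. For $k<4$ we also use $2\cos\theta_0=k-2$ when integrating $h_0$. This gives
\begin{equation}\label{eq:int2}
\int_{\theta_0}^\pi h\,d\theta=\frac{7\pi k^2}{16}-\pi b_k-\frac{7k^2}8\theta_0+\left(\frac{k^3}{16}+\frac{k^2}8+\frac{7k}4+\frac23\right)\sin\theta_0.
\end{equation}
Inserting \eqref{eq:int1} and \eqref{eq:int2} in \eqref{eq:middle}, we arrive at
\[\m_\D(P_k)=\frac32\m(P_k)+\frac{7k^2}{16}+(a_k-1)c-b_k+d,\]
where
\begin{equation}\label{eq:d}
\pi d=\mathcal H_0+c\left(\theta_0-\frac k4\sin\theta_0\right)+\left(\frac12-\frac{7k^2}8\right)\theta_0+\left(\frac{k^3}{16}+\frac{k^2}8+\frac{3k}2+1\right)\sin\theta_0.
\end{equation}
It remains to show that $c=c_k$ and $d=d_k$.

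\smallskip
\emph{The case $k\geq4$.} Here $d=0$. By \eqref{eq:c}, the increment of $F-R_1-R_2$ over $[2,k-2]$ is $c-\frac k2$. For $k=4$ this gives $c=2=c_4$. For $k>4$ we use
\[d(F-R_1-R_2)=\left(x-\frac u2\right)d\left(y-\frac v2\right)+\frac{u\,du}4\]
and obtain
\[c=\frac{k^2}8-\frac14\int_2^{k-2}\frac{v(u^2-4)\,du}{\sqrt{(u^2-4)(v^2-4)}}=\frac{k^2}8-\frac k4\int_0^{w_1}\frac{(w_1w_2-w^2)\,dw}{\sqrt{(w_1^2-w^2)(w_2^2-w^2)}}.\]
In the second step we symmetrized in $u$ and $v$, and set $w=u-\frac k2$, $w_1=\frac k2-2$, $w_2=\frac k2+2$. The last integral equals $w_2E_1-4K_1$, where $K_1,E_1$ have modulus $\frac{w_1}{w_2}=\frac{1-\kappa}{1+\kappa}$. Landen's transformation gives $K_1=\frac{1+\kappa}2K'$ and $E_1=\frac{E'+\kappa K'}{1+\kappa}$. Therefore $c=\frac{k^2}8(1-E')+2K'=c_k$.

\smallskip
\emph{The case $k<4$.} On $I_0$ we have $x=e^{-i(\sigma-\delta)}$ and $y=e^{i(\sigma+\delta)}$ with $|z|\leq K'/2$, in the notation of Section \ref{sec:prelim}. Here $\delta$ increases from $-\theta_0/2$ to $\theta_0/2$, and $\sigma$ is an even function of $\delta$. We have $G=-i\sigma$ and $dF=ie^{2i\delta}(d\sigma+d\delta)$. By \eqref{eq:jacobi}, we may write
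\[\re F=\frac12\cos2\delta+U,\qquad d\im(F+G)=\cos2\delta\,d\delta+dV,\]
where
\[dU=2\sin^2\delta\cot\sigma\,d\delta=2\kappa\sin^2\delta\,dz,\qquad V=2\kappa^2\tan\sigma-2\sigma.\]
By \eqref{eq:c}, the values of $U$ at $\delta=\pm\theta_0/2$ are $\pm\left(\frac c2-\frac k4\right)$. In particular $U$ is odd. From $\int_0^{K'/2}\dn^2z\,dz=\frac12(E'+1-\kappa)$ we get
\[c=\frac k2+k\int_0^{K'/2}(1-\dn^2z)\,dz=\frac{k^2}8+\frac k2(K'-E')=c_k.\]
The function $V$ is even, and equals $\frac k4\sin\theta_0-\theta_0$ at the endpoints. The mixed terms in $\mathcal H_0=\int_{I_0}\re F\,d\im(F+G)$ vanish by parity. Integrating $U\,dV$ by parts, we obtain
\begin{align*}
\mathcal H_0={}&\frac12\int_{I_0}\cos^22\delta\,d\delta+\int_{I_0}U\,dV\\
={}&\frac{\theta_0}4+\frac{k-2}8\sin\theta_0+\left(c-\frac k2\right)\left(\frac k4\sin\theta_0-\theta_0\right)\\
&-\frac{k^2}8(\theta_0-\sin\theta_0)+2k\int_0^{K'/2}\sigma\sin^2\delta\,dz.
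\end{align*}
The terms containing $c$ cancel in \eqref{eq:d}, and we are left with
\[\pi d=\left(\frac34+\frac k2-k^2\right)\theta_0+\frac{k^3+2k^2+26k+12}{16}\sin\theta_0+2k\int_0^{K'/2}\sigma\sin^2\delta\,dz.\]
Lemma \ref{lem:series} now gives $d=d_k$.
\end{proof}

\subsection{The areal Mahler measure of $x+\frac1x+y+\frac1y+1$}

The missing ingredient for Theorem \ref{thm:Deninger} is the following identity.

\begin{prop}\label{prop:45}
For $k=1$ we have $2\sqrt2\,S_2=L'(\cE_{45},0)$.
\end{prop}

\begin{proof}
Let $C$ be the curve $x+1/x+y+1/y=1$, let $\zeta=e^{2\pi i/3}$, and let $f=\frac{y-\zeta}{y-\bar\zeta}$. We evaluate the regulator of Lemma \ref{lem:regulator} by means of Theorem \ref{thm:Brunault} with $N=15$.

Put $g_a(\tau)=g_{a,0}(15\tau)$. By \cite[Example 1]{Zudilin}, after changing both signs, $C$ is parametrized by $x=-g_7/g_2$ and $y=g_4/g_1$. We use two standard consequences of the transformation law of the $g_a$ \cite{Yang}. First, $x$ and $y$ are functions of degree two on $X_1(15)$, so they identify $X_1(15)$ with $C$. Second, if $\gamma\in\Gamma_0(15)$ has upper left entry $A$, then $g_a\circ\gamma$ is a constant multiple of $g_{Aa}$. For $A\equiv\pm2\pmod{15}$, it follows that $\gamma$ acts by $(x,y)\mapsto(1/y,x)$, the constants being forced by the equation of $C$. Hence $\Gamma_0(15)$ permutes the four vertices transitively, and the matrices with $A\equiv\pm4$ act by $(x,y)\mapsto(1/x,1/y)$.

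\smallskip
\emph{A product formula for $f$.} Let $\psi$ be the odd function modulo $5$ with $\psi(1)=1$ and $\psi(2)=-1$. It is a linear combination of the two odd characters modulo $5$. Therefore
\[\mathcal G=\sum_{m,n\geq1}\chi_{-3}(m)\psi(n)\,n\,q^{mn}=q-3q^2+3q^3-q^4-q^5+3q^6-6q^7+O(q^8)\]
is a linear combination of the Eisenstein series $\sum_{m,n}\chi_{-3}(m)\chi(n)(5m\tau+n)^{-2}$ on $\Gamma_1(15)$, where $\chi$ is odd modulo $5$ \cite[Section 4.6]{DS}. In particular, $\mathcal G$ vanishes at all cusps other than the four cusps $j/5$ with $1\leq j\leq4$, which form one $\Gamma_0(15)$-orbit. From $1/y=q-q^2+q^5-q^6+O(q^9)$ we compute that
\[\mathcal G\,\frac{dq}q+\frac{dy}{y^2+y+1}=O(q^7)\,dq.\]
This differential on a curve of genus one has at most $4+2$ simple poles and a zero of order at least $7$, so it vanishes. It follows that the poles $(1,\zeta^{\pm1})$ of the second summand are among the cusps $j/5$. Thus these four cusps are exactly the four vertices. Integrating, and using $f(i\infty)=1$, we also obtain
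\begin{equation}\label{eq:product}
f=\prod_{n\geq1}\left(\frac{1-\zeta q^n}{1-\bar\zeta q^n}\right)^{\psi(n)}.
\end{equation}

\smallskip
\emph{The path.} The geodesics from $\frac15$ to $\frac13$ and from $\frac13$ to $\frac25$ are given by $\tau=\gamma(-\bar\tau)$, with $\gamma=\left(\begin{smallmatrix}4&1\\15&4\end{smallmatrix}\right)$ and $\gamma=\left(\begin{smallmatrix}11&4\\30&11\end{smallmatrix}\right)$ respectively. Since $x$ and $y$ have real $q$-expansions, we have $|x|=|y|=1$ on them. Together they form a path in the oval that joins two distinct vertices and meets no vertex in between. By Lemma \ref{lem:regulator},
\begin{equation}\label{eq:path}
2\sqrt2\,\pi S_2=\left|\int_{1/5}^{2/5}\eta(x,f)\right|.
\end{equation}
The closed form $\eta(x,f)$ has no residues, because $|x|=1$ at the zero and the pole of $f$, and $|f|=1$ at the zeros and poles of $x$. We may therefore integrate along the vertical lines from $\frac15$ and $\frac25$ to $i\infty$.

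\smallskip
\emph{The modular form.} Let $\nu\in\{1,2\}$ and $\tau=\frac\nu5+\frac{\tau'}{15}$. As functions of $\tau'$, and up to roots of unity, we have
\[x=\frac{g_{7,6\nu}}{g_{2,6\nu}},\qquad f=\prod_{a\bmod15,\ 5\nmid a}g_{a,3\nu a+5}^{\psi(a)},\]
the second by \eqref{eq:product}. We apply Theorem \ref{thm:Brunault}, and replace $a$ by $-a$ in its first summand. This shows that $\frac1\pi\int_{\nu/5}^{i\infty}\eta(x,f)$ is the value $L'(\,\cdot\,,0)$ of the form
\begin{equation}\label{eq:form}
\sum_{a\bmod15,\ 5\nmid a}\psi(a)\,e_{6\nu,a}\left(e_{7,-3\nu a-5}-e_{2,-3\nu a-5}-e_{7,-3\nu a+5}+e_{2,-3\nu a+5}\right).
\end{equation}
Let $\varepsilon_{i,j}$ denote the series $e_{i,j}$ for $N=5$. By the twist of a $q$-series $\sum A_nq^n$ we mean $\sum\chi_{-3}(n)A_nq^n$. The expression in parentheses is the twist of $\varepsilon_{2,2\nu a}$, and the sum of $e_{6\nu,a}$ over $a\equiv j\pmod5$ is $\varepsilon_{2\nu,j}(3\tau)$, a series in $q^3$. Hence \eqref{eq:form} is the twist of
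\[\Psi_\nu(\tau)=\sum_{j=1}^4\psi(j)\,\varepsilon_{2,2\nu j}(\tau)\,\varepsilon_{2\nu,j}(3\tau).\]
The relations $\varepsilon_{i,j}=\varepsilon_{j,i}=-\varepsilon_{-i,-j}$ give
\[\Psi_2-\Psi_1=\varepsilon_{1,2}(\tau)\varepsilon_{1,1}(3\tau)-2\varepsilon_{2,2}(\tau)\varepsilon_{1,2}(3\tau)-\varepsilon_{1,3}(\tau)\varepsilon_{2,2}(3\tau).\]
With $Q=q^5$, the expansions are
\begin{align*}
\varepsilon_{1,1}&=q\,(1+2Q+2Q^2+\cdots),&\varepsilon_{1,2}&=q^2(1+Q+Q^2+Q^3+2Q^4+Q^6+Q^7+\cdots),\\
\varepsilon_{2,2}&=q^4(1-Q+2Q^2+2Q^6+\cdots),&\varepsilon_{1,3}&=q^3(1+Q^2+Q^3+Q^4-Q^5+\cdots).
\end{align*}
Therefore $(\Psi_2-\Psi_1)(\tau)=H(5\tau)$, where
\[H=q-q^2+2q^3-q^4+q^5+4q^6+3q^8+O(q^9).\]
The form $H$ has weight two on $\Gamma(5)\cap\Gamma_0(3)$ and has period $1$, so it is modular on $\Gamma_1(5)\cap\Gamma_0(3)$. This group has index $48$ in $\mathrm{PSL}_2(\Z)$, so a form of weight two on it is determined by its coefficients up to $q^8$. Consequently
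\[H(\tau)=F_{15}(\tau)+3\,\mathcal G_5(3\tau),\]
where $F_{15}=q-q^2-q^3-q^4+q^5+q^6+3q^8+\cdots$ is the newform of $\cE_{15}$, and $\mathcal G_5=\sum_{m,n\geq1}\chi_5(m)\,n\,q^{mn}=q+q^2+\cdots$ is an Eisenstein series on $\Gamma_1(5)$.

Twisting removes the second summand and turns $F_{15}$ into the newform $F_{45}$ of $\cE_{45}$. Since $\chi_{-3}(5)=-1$, the twist of $\Psi_1-\Psi_2$ is $F_{45}(5\tau)$, whose $L$-function is $5^{-s}L(\cE_{45},s)$. As $L(\cE_{45},0)=0$, we conclude that
\[\int_{1/5}^{2/5}\eta(x,f)=\pi L'(\cE_{45},0)=\frac{45}{4\pi}L(\cE_{45},2)>0.\]
The proposition follows from \eqref{eq:path}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Deninger}]
Take $k=1$ and $\theta_0=\frac{2\pi}3$ in Theorem \ref{thm:family}, and substitute \eqref{eq:RZ} and Proposition \ref{prop:45}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Up to integrals of algebraic differentials, the difference $\m_\D(P)-\m(P)$ in two variables depends on $x\,dy$ only modulo exact forms. This explains the mixture of weights noticed in \cite{LR}, and also why the classical $L$-value appears with factor $1$ in \eqref{eq:LR1}, but with factors $3$ and $2$ in \eqref{eq:LR2} and \eqref{eq:reciprocal}.

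Two questions remain. The first is whether the constant $S_1$ in Theorem \ref{thm:Deninger} can be reduced to the other quantities in that formula. The second concerns non-real $k$. Our proof of Theorem \ref{thm:family} uses the fact that $y$ is either real or of absolute value one whenever $|x|=1$, and this fails for $k\notin\R$. An analogous property holds for other reciprocal families of \cite{Boyd98} with real parameter, such as $(1+x)(1+y)(x+y)-kxy$, and it would be natural to treat these next.

\end{document}
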